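\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}

\title{The addition formula for mean dimension of \\
compact group extensions
\thanks{2020 Mathematics Subject Classification:
37B02, 37B05, 54F45, 22C05, 19L47}}
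\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether mean dimension satisfies the analogue of
Bowen's addition formula for entropy
when an action of an amenable group is extended by a compact group $G$.
We answer this question completely for abelian $G$.
If every closed invariant totally disconnected subgroup of $G$
has zero entropy,
then every $G$-extension has the same mean dimension as its base.
Otherwise there is a $G$-extension whose mean dimension equals that of $G$
and whose base has infinite mean dimension.
Thus the formula fails when $G$ is the full $2$-shift,
and whenever $G$ has finite positive mean dimension.
The positive half has a version for non-abelian groups,
which implies that
distal extensions of minimal systems preserve mean dimension.
\end{abstract}

\section{Introduction}

Mean dimension, introduced by M. Gromov \cite{Gr} and
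developed by E. Lindenstrauss and B. Weiss \cite{LW},
counts the real parameters per unit time
that are needed to describe an orbit of a dynamical system.
It is modelled on topological entropy, and
a recurring problem is to decide
which of the basic theorems on entropy have a counterpart for it.
One such theorem is the addition formula.
Let an amenable group $\Gamma$ act on a compact group $G$ by automorphisms,
and let $X$ be a $G$-extension of $Y$.
This means that $G$ acts freely on $X$, compatibly with $\Gamma$,
and that $Y=X/G$ (Definition \ref{extension}).
For $\Gamma=\Z$, R. Bowen \cite{Bo} proved that
the entropy of $X$ is the sum of the entropies of $Y$ and $G$.
The corresponding statement for mean dimension is
\[
\mdim X=\mdim Y+\mdim G.
\tag{$*$}
\]
H. Li and B. Liang \cite[Corollary 6.1]{LL} established $(*)$
when $X\to Y$ is an equivariant homomorphism of compact abelian groups
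with kernel $G$.
Liang \cite{L} then studied $G$-extensions in general.
He computed the mean dimension of their fibres and
proved the inequality $\leq$ in $(*)$ for skew products.
To our knowledge it has remained open whether $(*)$,
or even $\mdim X\geq\mdim Y$, holds for $G$-extensions.
For arbitrary factor maps no such formula is available:
every system has a zero-dimensional extension, and
M. Tsukamoto \cite{Ts} showed that
the mean dimension of an extension can exceed
the sum of those of the base and the fibres.

We determine the compact abelian groups $G$ for which $(*)$ is always true.
The relevant property, which we call thinness (Definition \ref{thin}),
says roughly that a long orbit segment in $G$ is determined
by a vanishing proportion of its terms.
When $G$ is thin, abelian or not, we prove that
$\mdim G=0$ and $\mdim X=\mdim Y$ (Theorem \ref{invariance}).
An abelian $G$ turns out to be thin if and only if
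all its closed invariant totally disconnected subgroups have zero entropy
(Theorem \ref{criterion}).
When an abelian $G$ is not thin, we construct a $G$-extension with
\[
\mdim X=\mdim G\quad\text{and}\quad\mdim Y=\infty
\]
(Theorem \ref{failure}).
These results hold for every countably infinite amenable group $\Gamma$.
For instance,
the $2$-adic solenoid with multiplication by $2$ and
the full shift $(\Z/2\Z)^\Z$ both have entropy $\log2$.
Extensions by the first never change mean dimension,
whereas an extension by the second can lower it from infinity to zero.

Related phenomena are known outside dynamics.
A. N. Dranishnikov and J. E. West \cite{DW} found
actions of compact zero-dimensional groups on two-dimensional compacta
with infinite-dimensional orbit spaces, and
H. Alpert, A. Balitskiy and L. Guth \cite{ABG} showed that
passing to a covering space can reduce Urysohn width drastically.
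Theorem \ref{invariance} shows that
mean dimension does not see these effects if $\Gamma$ acts trivially on $G$.
To make them visible,
we start from a shift on a product of spheres and,
on each tile of a sequence of F\o lner tilings,
delete the orbits that come close to a generic dual skeleton.
What remains is small.
Its quotient stays large,
because each deletion costs only a bounded number of $K$-theory classes,
while a group that is not thin supplies a positive density of them.
The idea of detecting large dimension by $K$-theory modulo $p$
is due to Dranishnikov \cite{Dr},
and the tilings are those of
T. Downarowicz, D. Huczek and G. Zhang \cite{DHZ}.

The contents of the sections are the following.
In Section 2
we fix notation and recall what we need about covers and tilings.
In Section 3
we define thin groups and prove that
extensions by them preserve mean dimension.
In Section 4
we characterize thin abelian groups by entropy, and
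describe the dual module of a group that is not thin
(Proposition \ref{primary}).
In Section 5
we prove the finite-dimensional statements behind the deletion
(Proposition \ref{delete} and Lemma \ref{nonzero}).
In Section 6
we construct the counterexamples and
state the resulting dichotomy (Corollary \ref{dichotomy}).
We end with applications to distal extensions (Corollary \ref{distal})
and to crossed products (Corollary \ref{Zstable}).

\section{Preliminaries}

We fix a countably infinite amenable group $\Gamma$ with identity $e$.
The letters $F,S,T,W$ always stand for finite subsets of $\Gamma$.
The set $F$ is $(W,\delta)$-invariant
if $\lvert WF\setminus F\rvert<\delta\lvert F\rvert$.
A statement holds for sufficiently invariant $F$
if there are $W$ and $\delta>0$ such that
it holds for all $(W,\delta)$-invariant $F$.
Limits $\lim_F$ are taken in this sense.
By a system we mean a non-empty compact metrizable space
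with a continuous action of $\Gamma$.

Unless otherwise stated, a cover is a finite open cover.
The order $\ord\cU$ of a cover $\cU$ is
the largest number of members having a common point, minus one,
and $D(\cU)$ is the least order of a cover refining $\cU$.
A continuous map is $\cU$-compatible
if each of its fibres lies in a member of $\cU$.
All polyhedra are compact.

\begin{lem}\label{covers}
Let $\cU,\cV$ be covers of a compact metrizable space $X$.
\begin{enumerate}
\item $D(\cU\vee\cV)\leq D(\cU)+D(\cV)$.
Pulling back a cover by a continuous map does not increase $D$,
and refining it does not decrease $D$.
\item $D(\cU)\leq d$ if and only if
there is a $\cU$-compatible map from $X$
to a compact metrizable space of dimension at most $d$.
This space can be taken to be a polyhedron.
\item Let $f:X\to X'$ be a $\cU$-compatible map
to a compact metrizable space.
Then $\cU$ is refined by the pull-back of a cover of $X'$.
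If moreover $f$ is surjective and
$\cU$ refines $f^{-1}\cU'$ for a cover $\cU'$ of $X'$,
then $D(\cU')\leq\ord\cU$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2) see \cite[Section 2]{LW}.
Both assertions of (3) are witnessed
by the cover $\{X'\setminus f(X\setminus U)\mid U\in\cU\}$.
\end{proof}

For a cover $\cU$ of a system $X$,
put $\cU^F=\bigvee_{s\in F}s^{-1}\cU$, so that $\cU^{Fc}=c^{-1}\cU^F$.
Mean dimension is defined by
\[
\mdim(\cU)=\lim_F\frac{D(\cU^F)}{\lvert F\rvert},\qquad
\mdim X=\sup_\cU\mdim(\cU).
\]
The limit exists by the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}.

A tiling of $\Gamma$ consists of
a finite family $\cS$ of finite sets containing $e$, called shapes, and
a partition of $\Gamma$ into tiles $Tc$,
each with a specified shape $T\in\cS$ and centre $c\in\Gamma$.

\begin{thm}[\cite{DHZ}]\label{tiling}
For any $W$ and $\delta>0$,
the group $\Gamma$ has a tiling whose shapes are $(W,\delta)$-invariant.
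\end{thm}

\begin{rem}\label{boundary}
Let $E$ be the union of the shapes of a tiling.
The tile containing $s$ has its centre in $E^{-1}s$ and
is contained in $EE^{-1}s$.
Hence, given $W$ and $\delta>0$,
the following hold for sufficiently invariant $F$,
simultaneously for all tilings with these shapes.
\begin{enumerate}
\item The tiles meeting $F$ have
total cardinality at most $(1+\delta)\lvert F\rvert$.
\item The tiles $Tc$ satisfying $Tc\cup Wc\subset F$ cover
all but at most $\delta\lvert F\rvert$ points of $F$.
\end{enumerate}
\end{rem}

From now on $G$ is a compact metrizable group on which $\Gamma$ acts
by continuous automorphisms $g\mapsto s(g)$.
In particular $G$ is a system.

\begin{df}\label{extension}
A $G$-extension is a system $X$ with a free continuous action of $G$
such that $s(gx)=s(g)(sx)$ for all $s\in\Gamma$, $g\in G$ and $x\in X$.
The system $Y=X/G$ is called its base, and
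the quotient map is denoted by $\pi:X\to Y$.
\end{df}

The next observation is contained in \cite{L}.
We include the short argument.

\begin{lem}\label{fibre}
Every $G$-extension $X$ satisfies $\mdim X\geq\mdim G$.
\end{lem}
\begin{proof}
Let $\cV$ be a cover of $G$.
Take an open neighbourhood $U$ of the identity
such that each set $Ug$ lies in a member of $\cV$.
By freeness and compactness, $X$ has a cover $\cW$ such that
$g\in U$ whenever $x$ and $gx$ lie in a common member of $\cW$.
The pull-back of $\cW^F$ by an orbit map $g\mapsto gx_0$
then refines $\cV^F$.
Hence $D(\cV^F)\leq D(\cW^F)$ for all $F$.
\end{proof}

\section{Thin groups}

In this section we define thin groups and
show that extensions by them do not change mean dimension.
The group $G$ need not be abelian here.

\subsection{Local sections}

A closed normal subgroup $N\subset G$ is called co-Lie
if $G/N$ is a Lie group, possibly finite.
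By the Peter--Weyl theorem,
every neighbourhood of the identity contains a co-Lie subgroup.
For such $N$ we put
\[
N_F=\{g\in G\mid s(g)\in N\text{ for all }s\in F\},
\]
which is again co-Lie.

\begin{df}\label{thin}
We say that $G$ is thin if,
for every co-Lie subgroup $N$ and every $\delta>0$,
each sufficiently invariant $F$ has a subset $S$ such that
$\lvert S\rvert\leq\delta\lvert F\rvert$ and $N_S=N_F$.
\end{df}

This is a property of the action of $\Gamma$ on $G$.
If the action is trivial, then $G$ is thin,
because any one-point set $S$ will do.

\begin{lem}\label{sections}
Let $X$ be a $G$-extension and let $N$ be a co-Lie subgroup.
There exists a finite-dimensional compact metrizable space $V$
with the following properties for every $S$.
\begin{enumerate}
\item There is a continuous map $v_S:X\to V^S$ such that
the non-empty fibres of $(\pi,v_S):X\to Y\times V^S$ are the $N_S$-orbits.
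\item $Y$ has a cover of order at most $\lvert S\rvert\dim V$
over each member of which $X/N_S\to Y$ has a continuous section.
\end{enumerate}
\end{lem}
\begin{proof}
By Gleason's theorem \cite{Gl},
a free action of a compact Lie group on a compact Hausdorff space
is a locally trivial principal bundle.
This applies to the action of $G/N$ on $X/N$.
Finitely many local trivializations and a partition of unity yield
a $G$-equivariant map $v:X\to V$,
where $V$ is a finite join of copies of $G/N$.
Put $v_S(x)=(v(sx))_{s\in S}$.
This map is equivariant
when $g\in G$ acts on the $s$-th factor of $V^S$ by $s(g)$.
Every point of $V^S$ has stabilizer $N_S$, and (1) follows.

The bundle $V^S\to V^S/G$ is locally trivial as well.
Hence $V^S/G$ is a finite union of closed sets that embed in $V^S$,
and its dimension is at most $\lvert S\rvert\dim V$.
So it has a cover of order at most $\lvert S\rvert\dim V$
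by sets over which the bundle has sections.
By (1), $X/N_S\to Y$ is the pull-back of this bundle
by the map $Y\to V^S/G$ induced by $v_S$.
This proves (2).
\end{proof}

\subsection{Invariance of mean dimension}

To transfer a cover of small order from $X$ to $Y$,
we use a local section on each tile.
The section is allowed to vary from tile to tile, and
as the point of $Y$ moves we change it on only a few tiles at a time.

\begin{thm}\label{invariance}
Suppose that $G$ is thin and let $X$ be a $G$-extension with base $Y$.
\begin{enumerate}
\item $\mdim(\pi^{-1}\cU)=\mdim(\cU)$ for every cover $\cU$ of $Y$.
\item $\mdim X=\mdim Y$.
\end{enumerate}
In particular $\mdim G=0$.
\end{thm}
\begin{proof}
(1)
Put $a=\mdim(\pi^{-1}\cU)$.
By Lemma \ref{covers} (1) we have $a\leq\mdim(\cU)$.
Let $0<\delta<1$, and choose a tiling such that
$D(\pi^{-1}\cU^T)\leq(a+\delta)\lvert T\rvert$ for each shape $T$.
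For each shape fix a refinement of $\pi^{-1}\cU^T$ of least order.
If the co-Lie subgroup $N$ is small enough,
then $X\to X/N$ is compatible with all these refinements.
By Lemma \ref{covers} (2) and (3),
we obtain polyhedra $P_T$ with $\dim P_T\leq(a+\delta)\lvert T\rvert$ and
continuous maps $\psi_T:X/N\to P_T$ such that
the image in $Y$ of any fibre of $\psi_T$ lies in a member of $\cU^T$.
Choose also $\cU^T$-compatible maps $\psi'_T:Y\to Q_T$ to polyhedra,
and let $b=1+\max_T\dim Q_T$.
Let $V$ be the space given by Lemma \ref{sections} for $N$.

Suppose that $F$ is sufficiently invariant.
Then the tiles $T_1c_1,\dots,T_nc_n$ contained in $F$
cover all but $\delta\lvert F\rvert$ points of $F$,
and there is $S\subset F$ with $N_S=N_F$ such that
$q=\lvert S\rvert\dim V$ satisfies $bq\leq\delta\lvert F\rvert$.
By Lemma \ref{sections} (2),
there are a cover $\{O_1,\dots,O_m\}$ of $Y$ of order at most $q$ and
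sections $\sigma_i:O_i\to X/N_F$.
Since $c_t\in F$, we have $c_t(N_F)\subset N$.
Thus $c_t$ induces a map $X/N_F\to X/N$,
which lies over $c_t:Y\to Y$.

Let $\phi_1,\dots,\phi_m$ be a partition of unity
subordinate to $\{O_i\}$.
Put $h_0=0$ and $h_i=\phi_1+\dots+\phi_i$.
For $t=1,\dots,n$, set $\tau_t=(2t-1)/2n$ and
\[
w_t(y)=\min\left\{1,\ 2n\min_{0\leq i\leq m}\lvert h_i(y)-\tau_t\rvert\right\}.
\]
If $w_t(y)>0$, there is a unique $i=i(t,y)$
with $h_{i-1}(y)<\tau_t<h_i(y)$.
Then $y\in O_i$, and $i(t,\cdot)$ is locally constant on $\{w_t>0\}$.
Therefore
\[
\Phi_t(y)=w_t(y)\,\psi_{T_t}\bigl(c_t\sigma_{i(t,y)}(y)\bigr)
+(1-w_t(y))\,\psi'_{T_t}(c_ty)
\]
defines a continuous map from $Y$ to the join $P_{T_t}*Q_{T_t}$.
On a fibre of $\Phi_t$ the function $w_t$ is constant.
If it is positive there, $c_t$ maps the fibre
into the image of a fibre of $\psi_{T_t}$,
and if it is zero, into a fibre of $\psi'_{T_t}$.
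So $\Phi_t$ is $\cU^{T_tc_t}$-compatible.

At a given point $y$ at most $q+1$ of the $\phi_i$ are non-zero,
and so the numbers $h_i(y)$ take at most $q$ values other than $0$ and $1$.
Each of these values is at distance less than $1/2n$
from at most one $\tau_t$,
while $0$ and $1$ are at distance at least $1/2n$ from every $\tau_t$.
Hence $w_t(y)=1$, that is $\Phi_t(y)\in P_{T_t}$,
for all but at most $q$ indices $t$.
It follows that $(\Phi_1,\dots,\Phi_n)$ maps $Y$
into a polyhedron of dimension at most
\[
\sum_{t=1}^n\dim P_{T_t}+bq\leq(a+2\delta)\lvert F\rvert.
\]
Taking account of the uncovered points of $F$, we get
$D(\cU^F)\leq(a+2\delta+\delta D(\cU))\lvert F\rvert$.
As $\delta$ was arbitrary, $\mdim(\cU)\leq a$.

(2)
By (1), $\mdim Y\leq\mdim X$.
Conversely, let $\cW$ be a cover of $X$.
Choose a co-Lie subgroup $N$
each of whose orbits lies in a member of $\cW$.
Then each $N_T$-orbit lies in a member of $\cW^T$.
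Let $V$ be as in Lemma \ref{sections} and let $\delta>0$.
Choose a tiling in which each shape $T$ has a subset $S(T)$ with
$N_{S(T)}=N_T$ and $\lvert S(T)\rvert\dim V\leq\delta\lvert T\rvert$.
The map $(\pi,v_{S(T)})$ is $\cW^T$-compatible.
By Lemma \ref{covers} (3),
there are covers $\cU$ of $Y$ and $\cV_T$ of $V^{S(T)}$ such that
$\pi^{-1}\cU\vee v_{S(T)}^{-1}\cV_T$ refines $\cW^T$.
There being finitely many shapes, one $\cU$ serves for all of them.
Note that $D(\cV_T)\leq\delta\lvert T\rvert$.

For the tiles $T_tc_t$ contained in $F$,
the cover $\bigvee_t\cW^{T_tc_t}$ is refined by
\[
\pi^{-1}\cU^F\vee\bigvee_tc_t^{-1}v_{S(T_t)}^{-1}\cV_{T_t}.
\]
Thus $D(\cW^F)\leq D(\cU^F)+\delta(1+D(\cW))\lvert F\rvert$
for sufficiently invariant $F$.
This gives $\mdim(\cW)\leq\mdim Y+\delta(1+D(\cW))$, and (2) follows.
The last assertion is the case $X=G$.
\end{proof}

\section{Compact abelian groups}

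In this section we express thinness in terms of entropy
(Theorem \ref{criterion}).
We assume that $G$ is abelian and write $M$ for its dual group.
This is a countable $\Z\Gamma$-module, with
$\langle s^{-1}a,g\rangle=\langle a,s(g)\rangle$.

\subsection{Mean length}

For a finite subset $A$ of a $\Z\Gamma$-module,
let $A_F$ be the subgroup generated by $F^{-1}A$.
Then $A_{Fc}=c^{-1}A_F$.
The co-Lie subgroups $N$ of $G$ are
the annihilators of the finite sets $A\subset M$,
and $N_F$ is the annihilator of $A_F$.
So the condition $N_S=N_F$ in Definition \ref{thin} reads $A_S=A_F$.

We use the following results of Li and Liang
\cite[Theorem 1.1 and Section 3]{LL}.
The limit $\lim_F\rank(A_F)/\lvert F\rvert$ exists and
equals the infimum over all non-empty $F$, and
\[
\mdim G=\sup_{A\subset M}\lim_F\frac{\rank A_F}{\lvert F\rvert}.
\]
For a prime $p$ and an $\F_p\Gamma$-module $V$, the mean length is
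\[
\ell(V)=\sup_{A\subset V}\lim_F\frac{\dim_{\F_p}A_F}{\lvert F\rvert}.
\]
By the remark that closes \cite[Section 3]{LL},
$\ell$ is additive in short exact sequences,
its value on an increasing union is the supremum of its values,
and if a finite set $A$ generates $V$, then
$\ell(V)=\inf_F\dim_{\F_p}(A_F)/\lvert F\rvert$.

For an abelian group $C$, let $C[p]=\{x\in C\mid px=0\}$.

\begin{lem}\label{modp}
If $\ell(\Z\Gamma a/p\Z\Gamma a)=0$ for all $a\in M$ and all primes $p$,
then $G$ is thin.
\end{lem}
\begin{proof}
It is enough to verify the definition for $A=\{a\}$,
since in general we may take the union of the sets $S$
found for the elements of $A$.
Put $B=\Z\Gamma a$.

We first claim that, for any prime $p$ and $\delta>0$,
each sufficiently invariant $F$ has a subset $S$ with
$\lvert S\rvert\leq2\delta\lvert F\rvert$ and $A_F=A_S+pA_F$.
Choose a tiling such that, for each shape $T$,
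the image of $A_T$ in $B/pB$ has dimension at most $\delta\lvert T\rvert$.
There are $S(T)\subset T$ with $\lvert S(T)\rvert\leq\delta\lvert T\rvert$
and a set $W$ such that $A_T\subset A_{S(T)}+pA_W$ for all shapes $T$.
Consider the tiles $Tc$ with $Tc\cup Wc\subset F$.
Let $S$ consist of the corresponding sets $S(T)c$ and
of the points of $F$ outside these tiles.
By Remark \ref{boundary}, $S$ is as claimed.

Now let $\delta>0$.
By the claim for $p=2$, there is a tiling in which
each shape $T$ has a subset $S'(T)$ such that
$\lvert S'(T)\rvert\leq\delta\lvert T\rvert$ and
$A_T/A_{S'(T)}$ is $2$-divisible.
These quotients are finitely generated, hence finite.
Let $m\in\N$ annihilate all of them.
Suppose that $F$ is sufficiently invariant.
The sets $S'(T)c$ for the tiles $Tc\subset F$,
together with the remaining points of $F$ outside these tiles,
form a set $S_0$ with
$\lvert S_0\rvert\leq2\delta\lvert F\rvert$ and $mA_F\subset A_{S_0}$.
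By the claim again, for the primes $p$ dividing $m$
there are sets $S_p\subset F$
of total cardinality at most $\delta\lvert F\rvert$
with $A_F=A_{S_p}+pA_F$.
Let $S$ be the union of $S_0$ and these sets.
The group $A_F/A_S$ is both annihilated by $m$ and $m$-divisible,
and so it is zero.
Since $\lvert S\rvert\leq3\delta\lvert F\rvert$, we are done.
\end{proof}

The ring $\Z\Gamma$ need not be Noetherian.
The next lemma replaces the Artin--Rees lemma.

\begin{lem}\label{ArtinRees}
If $B$ is a finitely generated $\Z\Gamma$-module and $p$ is a prime,
then $\ell((p^bB)[p])\to0$ as $b\to\infty$.
\end{lem}
\begin{proof}
Let $A$ be a finite generating set and
put $r=\lim_F\rank(A_F)/\lvert F\rvert$.
Given $\delta>0$, choose a tiling whose shapes satisfy
$\rank A_T\leq(r+\delta)\lvert T\rvert$.
Let $b$ be so large that none of the groups $p^bA_T$ has $p$-torsion.
Every finitely generated abelian group $C$ satisfies
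\[
\dim_{\F_p}C/pC=\rank C+\dim_{\F_p}C[p].
\]
For sufficiently invariant $F$, the group $C=p^bA_F$ is generated by
the groups $p^bA_{Tc}$ for the tiles $Tc\subset F$ and
by at most $\delta\lvert A\rvert\lvert F\rvert$ further elements.
Hence $\dim_{\F_p}C/pC\leq(r+\delta+\delta\lvert A\rvert)\lvert F\rvert$.
As $\rank C\geq r\lvert F\rvert$, we obtain
\[
\dim_{\F_p}(p^bA_F)[p]\leq\delta(1+\lvert A\rvert)\lvert F\rvert.
\]
Any finite set $A'\subset(p^bB)[p]$ lies in $p^bA_W$ for some $W\ni e$,
and then $A'_F\subset(p^bA_{WF})[p]$.
When $F$ becomes more and more invariant, so does $WF$,
and $\lvert WF\rvert/\lvert F\rvert\to1$.
Therefore $\ell((p^bB)[p])\leq\delta(1+\lvert A\rvert)$.
\end{proof}

\subsection{Thinness and entropy}

\begin{prop}\label{primary}
Suppose that $G$ is not thin.
Then there exist a prime $p$, a constant $\kappa>0$,
a submodule $R\subset M$,
a sequence $a_1,a_2,\dots$ generating $M$ as a module, and
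powers $k_1=p,k_2,k_3,\dots$ of $p$ with the following properties.
\begin{enumerate}
\item $k_ia_i\in R$ for all $i$.
\item For every $F$, the elements $s^{-1}a_1+R$ with $s\in F$ span
an $\F_p$-vector space of dimension at least $\kappa\lvert F\rvert$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{modp} there are $a_1\in M$ and $p$ such that
$M_1=\Z\Gamma a_1$ satisfies $\ell(M_1/pM_1)>0$.
This number is at most $1$, and we call it $2\kappa$.
Extend $a_1$ to a generating sequence, and
let $M_j$ be the submodule generated by $a_1,\dots,a_j$.
Put $k_1=p$ and $R_1=pM_1$.
Given $R_{j-1}\subset M_{j-1}$,
Lemma \ref{ArtinRees} applied to $M_j/R_{j-1}$
provides a power $k_j$ of $p$ such that $R_j=R_{j-1}+k_jM_j$ satisfies
\[
\ell((R_j/R_{j-1})[p])\leq2^{-j}\kappa.
\]
Let $R=\bigcup_jR_j$.
Then (1) holds.

The module $(M_1\cap R_j)/(M_1\cap R_{j-1})$ is annihilated by $p$ and
embeds in $R_j/R_{j-1}$,
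and so its mean length is at most $2^{-j}\kappa$.
Summing over $j$, we get $\ell((M_1\cap R)/pM_1)\leq\kappa$.
Hence the image $M_1/(M_1\cap R)$ of $M_1$ in $M/R$
has mean length at least $\kappa$.
It is generated by $a_1+R$,
and (2) follows from the formula for $\ell$ as an infimum.
\end{proof}

\begin{thm}\label{criterion}
A compact metrizable abelian group $G$ is thin if and only if
every closed $\Gamma$-invariant totally disconnected subgroup of $G$
has zero topological entropy.
\end{thm}
\begin{proof}
These subgroups are the duals of
the quotient modules $\bar M$ of $M$ that are torsion groups.
The cosets of the annihilators of finite sets $A\subset\bar M$
form arbitrarily fine clopen partitions of the dual.
So its entropy is $\sup_A\lim_F(\log\lvert A_F\rvert)/\lvert F\rvert$.

If $G$ is thin, then by lifting $A$ to $M$ we find sets $S\subset F$
with $A_F=A_S$ and $\lvert S\rvert/\lvert F\rvert\to0$.
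Since $\lvert A_S\rvert\leq\lvert A_{\{e\}}\rvert^{\lvert S\rvert}$,
the entropy is zero.
If $G$ is not thin,
the module $M/R$ of Proposition \ref{primary} is a torsion group,
and its dual has entropy at least $\kappa\log p$.
\end{proof}

\section{Free actions of compact abelian Lie groups}

In this section the group $\Gamma$ plays no role.
We let $L$ be a compact abelian Lie group, possibly finite,
acting freely on a compact metrizable space $\Omega$,
and we let $q:\Omega\to\Omega/L$ be the quotient map.

We use complex $K$-theory of compact spaces \cite{At,Se}.
A class is said to vanish on a closed set
if its restriction to that set is zero.
Recall the following standard facts.
\begin{itemize}
\item[(K1)] If classes $x_1,\dots,x_m$ vanish
on closed sets $B_1,\dots,B_m$ respectively,
then $x_1\cdots x_m$ vanishes on $B_1\cup\dots\cup B_m$.
\item[(K2)] $K^0$ turns inverse limits of compact spaces into direct limits.
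In particular, a class that vanishes on a closed set
vanishes on a closed neighbourhood of it.
\end{itemize}

\begin{df}
A $k$-coordinate on $\Omega$ is
a continuous map $z:\Omega\to S^{2k-1}\subset\C^k$ such that
$z(g\omega)=\chi(g)z(\omega)$ for some character $\chi$ of $L$.
The lines $\C z(\omega)$ form a line bundle $\lambda(z)$ over $\Omega/L$.
We put
\[
u(z)=1-[\lambda(z)]\in K^0(\Omega/L).
\]
\end{df}

Under the isomorphism $K^0(\Omega/L)\cong K^0_L(\Omega)$,
the class $u(z)$ is the image of
the element $1-\chi^{-1}$ of the representation ring $R(L)$.

\subsection{Sets meeting each orbit in few points}

It is essential in the following lemma that
$r(k,\rho)$ depends neither on $L$ nor on $\Omega$.

\begin{lem}\label{few}
For $k\geq1$ and $\rho\geq0$
there is an integer $r=r(k,\rho)$ with the following property.
If a closed set $Z\subset\Omega$ meets each orbit in at most $\rho$ points
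and $z_1,\dots,z_r$ are $k$-coordinates,
then $u(z_1)\cdots u(z_r)$ vanishes on $q(Z)$.
\end{lem}
\begin{proof}
Write $S^{2k-1}$ as a union of closed sets $C_1,\dots,C_m$
of Euclidean diameter less than $1$.
Put $r(k,0)=0$ and $r(k,\rho)=1+m\,r(k,\rho-1)$.
We use induction on $\rho$.
For $\rho=0$ the set $Z$ is empty.

Let $\rho\geq1$.
Let $B$ be the set of $b\in q(Z)$ for which
$z_1(Z\cap q^{-1}(b))$ has diameter at least $1$.
This set is closed.
Each of the closed sets
\[
Z_i=Z\cap q^{-1}(B)\cap z_1^{-1}(C_i)
\]
meets every orbit in at most $\rho-1$ points,
and $B=\bigcup_iq(Z_i)$.
Divide $z_2,\dots,z_r$ into $m$ groups of size $r(k,\rho-1)$.
By the induction hypothesis and (K1),
$u(z_2)\cdots u(z_r)$ vanishes on $B$,
and hence on the closure of an open set $O\supset B$.
By (K1) it remains to show that
$\lambda(z_1)$ is trivial over $B'=q(Z)\setminus O$.

Consider the pairs $(\omega,\omega')$ in $q^{-1}(B')$
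that lie in one orbit and
satisfy $\lvert z_1(\omega)-z_1(\omega')\rvert\geq1$.
They form a compact set disjoint from $Z\times Z$.
So this set is disjoint from $U\times U$
for some neighbourhood $U$ of $Z\cap q^{-1}(B')$ in $q^{-1}(B')$.
Choose a continuous function $\phi\geq0$ on $q^{-1}(B')$
that is positive on $Z\cap q^{-1}(B')$ and zero outside $U$, and put
\[
\zeta(q(\omega))=\int_L\phi(g\omega)z_1(g\omega)\,dg\in\C z_1(\omega).
\]
This is a continuous section of $\lambda(z_1)$ over $B'$.
Each point of $B'$ is of the form $q(\omega)$ with $\omega\in Z$.
For such $\omega$, the real part of $\langle z_1(g\omega),z_1(\omega)\rangle$
exceeds $1/2$ whenever $\phi(g\omega)>0$, and $\phi(\omega)>0$.
Hence $\zeta$ is nowhere zero.
\end{proof}

In the next proposition,
diameters in $\R^h$ refer to the maximum norm.

\begin{prop}\label{delete}
Suppose that $\Omega\subset\R^h$ is
a closed smooth submanifold of dimension $n$ and that the action is smooth.
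Let $\rho\in\N$ and $\ep>0$, and
let a finite family of $k$-coordinates be given.
Then there exists an open set $O\subset\Omega/L$
with the following properties.
\begin{enumerate}
\item $\Omega\setminus q^{-1}(O)$ admits a continuous map
to a polyhedron of dimension at most $\dim L+n/\rho$
whose fibres have diameter less than $\ep$.
\item Any product of $r(k,\rho)$ classes $u(z)$,
with $z$ in the given family, vanishes on the closure of $O$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $d$ be the integer part of $\dim L+n/\rho$, so that
\[
(\rho+1)(d+1)>n+\rho\dim L.
\]
Let $\Sigma\subset\R^h$ be the set of points
having at least $d+1$ coordinates in $\Z+\frac12$.
It is closed, and
it is a countable union of affine subspaces of codimension $d+1$.
Let $P$ be the vector space of polynomial maps $\R^h\to\R^h$
of degree at most $\rho$.
Let $\Delta$ be the open subset of $\Omega\times L^\rho$ consisting of
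those $(\omega,g_1,\dots,g_\rho)$
for which $g_0=1,g_1,\dots,g_\rho$ are distinct.
Polynomials of degree at most $\rho$ take arbitrary values
at $\rho+1$ distinct points.
Hence
\[
\Delta\times P\to(\R^h)^{\rho+1},\qquad
(\omega,g_1,\dots,g_\rho,f)\mapsto(f(g_i\omega))_{i=0}^\rho
\]
is a submersion.
The preimage of $\Sigma^{\rho+1}$ is therefore
a countable union of submanifolds of dimension less than $\dim P$,
and its projection to $P$ has measure zero.
Choose $f\in P$ outside this projection so that
$\lVert f(\omega)-4\omega/\ep\rVert\leq1$ on $\Omega$.
Then $Z=\Omega\cap f^{-1}(\Sigma)$ meets each orbit in at most $\rho$ points.
By Lemma \ref{few} and (K2),
some open neighbourhood $O$ of $q(Z)$ satisfies (2).

Put $C=\Omega\setminus q^{-1}(O)$.
The compact set $f(C)$ is disjoint from $\Sigma$.
So there is $0<\eta<1/2$ such that each point of $f(C)$ has
at most $d$ coordinates within distance $\eta$ of $\Z+\frac12$.
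Let $\theta:\R\to\R$ be the continuous function that
rounds to the nearest integer
outside the open $\eta$-neighbourhood of $\Z+\frac12$ and
is affine on each component of this neighbourhood.
Then $\lvert\theta(t)-t\rvert\leq1/2$.
Applying $\theta$ to each coordinate of $f$,
we map $C$ into a bounded part of
the $d$-skeleton of the unit cubical grid of $\R^h$.
If $\omega$ and $\omega'$ have the same image,
then $\lVert f(\omega)-f(\omega')\rVert\leq1$,
and so $\lVert\omega-\omega'\rVert\leq3\ep/4$.
This proves (1).
\end{proof}

\subsection{Products of spheres}

\begin{lem}\label{nonzero}
Let $\chi_1,\dots,\chi_n$ be characters of $L$ and
let $k_1,\dots,k_n$ be powers of a prime $p$.
Suppose that $\Omega=\prod_{i=1}^nS^{4k_i-1}$,
where $L$ acts on $S^{4k_i-1}\subset\C^{2k_i}$ by the scalar $\chi_i$,
and let $z_i$ be the $i$-th projection.
Let $t\leq n$, and suppose that $L$ has a finite subgroup $H$ such that
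\begin{enumerate}
\item $\chi_i^{k_i}$ is trivial on $H$ for $i=1,\dots,n$, and
\item the $2^t$ characters $\prod_{i\in I}\chi_i$,
where $I\subset\{1,\dots,t\}$, have distinct restrictions to $H$.
\end{enumerate}
Then $u(z_1)\cdots u(z_t)\neq0$ in $K^0(\Omega/L)$.
\end{lem}
\begin{proof}
It suffices to show that
$x=\prod_{i=1}^t(1-\chi_i^{-1})\in R(H)$ has
non-zero image in $K^0_H(\Omega)$.
By (2), $x$ does not belong to $pR(H)$.

Let $Q$ be the Moore space obtained by
attaching a disc to a circle by a map of degree $p$,
with base point $*$ and trivial action.
For a compact $H$-space $E$ put
\[
h^*(E)=K^*_H(E\times Q,E\times\{*\}).
\]
This is a module over $K^0_H(E)$, and $h^0(\mathrm{pt})\cong R(H)/pR(H)$.
The cofibre sequence defining $Q$ exhibits $h^*(E)$ as
an extension of two groups annihilated by $p$.
So $h^*(E)$ is annihilated by $p^2$.

Let $E_i$ be the product of the first $i$ spheres.
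The Thom isomorphism \cite[Section 3]{Se} gives an exact Gysin sequence
\[
h^0(E_{i-1})\stackrel{e_i}{\longrightarrow}h^0(E_{i-1})
\longrightarrow h^0(E_i),
\]
where $e_i$ is, up to a unit, multiplication by $(1-\chi_i)^{2k_i}$.
In $R(H)$ we have $(1-\chi_i)^{k_i}\equiv1-\chi_i^{k_i}=0$ modulo $p$.
Thus $(1-\chi_i)^{2k_i}\in p^2R(H)$ and $e_i=0$.
It follows that $h^0(\mathrm{pt})\to h^0(\Omega)$ is injective.
Hence $x$ acts non-trivially on $h^0(\Omega)$,
and its image in $K^0_H(\Omega)$ is not zero.
\end{proof}

Let $\beta\in K^0(S^2)$ be the Bott class.
For a compact space $B$, the ring $K^0(B\times(S^2)^n)$ is
a free $K^0(B)$-module on the square-free monomials
in the $n$ copies of $\beta$.

\begin{lem}\label{lower}
Let $f_1,\dots,f_n:B\to S^2$ be continuous maps
on a compact metrizable space
such that $\prod_if_i^*\beta\neq0$.
If $\cU$ is a cover of $B$ and
$f_i(U)$ has Euclidean diameter less than $1$ for all $i$ and $U\in\cU$,
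then $D(\cU)\geq2n$.
\end{lem}
\begin{proof}
Let $\{U_j\}$ be a refinement of $\cU$ by non-empty sets.
Choose points $b_j\in U_j$ and a subordinate partition of unity $\{\phi_j\}$.
Send the vertex $j$ of the nerve to $(f_i(b_j))_i$ and extend linearly.
For $b\in U_j$ we have $\lvert f_i(b_j)-f_i(b)\rvert<1$.
Hence this map takes values in $(\R^3\setminus\{0\})^n$, and
its composition with the map from $B$ to the nerve given by $\{\phi_j\}$
is linearly homotopic to $f=(f_i)_i$ in $(\R^3\setminus\{0\})^n$.
Thus $f:B\to(S^2)^n$ factors through the nerve up to homotopy.
If the order of $\{U_j\}$ were less than $2n$,
then $f$ could be deformed into the $(2n-1)$-skeleton of $(S^2)^n$,
on which the product of the Bott classes vanishes.
\end{proof}

\section{Failure of the addition formula}

In this section we construct, for each abelian $G$ that is not thin,
an extension with the least possible mean dimension
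over a base of infinite mean dimension (Theorem \ref{failure}).
Until that theorem is proved we fix such a group $G$,
together with $p$, $\kappa$, $R$, $a_i$ and $k_i$
as in Proposition \ref{primary}.

\subsection{Construction of the extension}

Put
\[
\Omega=\prod_{(s,i)\in\Gamma\times\N}\bigl(S^{4k_i-1}\times S^2\bigr).
\]
We denote the two components of the $(s,i)$-th projection
by $z_{s,i}$ and $f_{s,i}$.
Let $\Gamma$ act by $(t\omega)_{s,i}=\omega_{st,i}$, and let $G$ act by
\[
z_{s,i}(g\omega)=\langle s^{-1}a_i,g\rangle\,z_{s,i}(\omega),\qquad
f_{s,i}(g\omega)=f_{s,i}(\omega).
\]
Then $t(g\omega)=t(g)(t\omega)$.
The elements $s^{-1}a_i$ generate the group $M$, and so $G$ acts freely.
Thus $\Omega$ is a $G$-extension.

For $j\in\N$, let $\pr_{T,j}:\Omega\to\Omega_{T,j}$ be the projection
onto the product of the factors with $s\in T$ and $i\leq j$.
This is a closed submanifold of a Euclidean space.
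Its dimension is $n_j\lvert T\rvert$, where $n_j=\sum_{i\leq j}(4k_i+1)$.
The group $G$ acts on it through a free action of the Lie group $L_{T,j}$
dual to $\{a_1,\dots,a_j\}_T$.
Put
\[
\rho_j=jn_j,\qquad r_j=r(2p,\rho_j),
\]
and note that $r_j$ does not depend on $T$.
Fix an increasing sequence $W_1\subset W_2\subset\dots$ with union $\Gamma$.
By Theorem \ref{tiling} and the formula for $\mdim G$ in Section 4,
we can choose for each $j$ a tiling
whose family of shapes $\cS_j$ satisfies, for all $T\in\cS_j$,
\begin{itemize}
\item[(T1)] $\lvert\{s\in T\mid W_js\not\subset T\}\rvert\leq\lvert T\rvert/j$,
\item[(T2)] $\dim L_{T,j}\leq(\mdim G+1/j)\lvert T\rvert$,
\item[(T3)] $r_j\leq2^{-j}\kappa\lvert T\rvert$.
\end{itemize}
For $T\in\cS_j$ we apply Proposition \ref{delete} to $\Omega_{T,j}$,
with $\rho=\rho_j$, $\ep=1/j$ and
the $2p$-coordinates $z_{s,1}$ for $s\in T$.
Let $O_{T,j}\subset\Omega_{T,j}/G$ be the resulting open set, and
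let $C_{T,j}\subset\Omega_{T,j}$ be the complement of its preimage.
By (T2) there is a continuous map $\psi_{T,j}$ from $C_{T,j}$
to a polyhedron of dimension at most $(\mdim G+2/j)\lvert T\rvert$
whose fibres have diameter less than $1/j$.

We encode a tiling with shapes in $\cS_j$
by the point $\theta_j\in(\cS_j\cup\{0\})^\Gamma$
that takes the value $T$ at the centre of each tile of shape $T$
and the value $0$ elsewhere.
These points form a non-empty closed set $\Theta_j$,
invariant under $(t\theta_j)(c)=\theta_j(ct)$.
Put $\Theta=\prod_j\Theta_j$ and let $G$ act trivially on it.
We define
\[
X=\{(\omega,\theta)\in\Omega\times\Theta\mid
\pr_{T,j}(c\omega)\in C_{T,j}\text{ whenever }\theta_j(c)=T\in\cS_j\}.
\]
This set is closed and invariant under both $\Gamma$ and $G$.
Put $Y=X/G$.

\subsection{Mean dimensions of the extension and its base}

\begin{lem}\label{base}
The space $Y$ is not empty and $\mdim Y=\infty$.
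\end{lem}
\begin{proof}
Fix $\theta\in\Theta$.
Let $J$ be the set of triples $\tau=(j,T,c)$ with $\theta_j(c)=T\in\cS_j$.
We call $Tc$ the tile of $\tau$ and write $r_\tau=r_j$.
Let $O_\tau\subset\Omega/G$ be the preimage of $O_{T,j}$
under the map induced by $\omega\mapsto\pr_{T,j}(c\omega)$.
The fibre of $Y$ over $\theta$ is
\[
Y_\theta=(\Omega/G)\setminus\bigcup_{\tau\in J}O_\tau.
\]
For $s\in\Gamma$ the lines $\C z_{s,1}(\omega)$ form
a line bundle over $\Omega/G$,
and we let $u_s\in K^0(\Omega/G)$ be $1$ minus its class.
Since $z_{s,1}(c\omega)=z_{sc,1}(\omega)$,
Proposition \ref{delete} (2) shows that
any product of $r_\tau$ classes $u_s$, with $s$ in the tile of $\tau$,
vanishes on the closure of $O_\tau$.

Fix $F$ and $m\in\N$, and put
\[
\xi=\prod_{s\in F}\prod_{i=1}^mf_{s,i}^*\beta\in K^0(\Omega/G).
\]
We claim that $\xi$ does not vanish on $Y_\theta$.
Suppose that it does.
By (K2), it vanishes on the complement of $\bigcup_{\tau\in J_0}O_\tau$
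for some finite set $J_0\subset J$.

Recall Rado's theorem \cite{Ra}:
a finite list of finite sets of vectors has
a linearly independent system of representatives,
provided that, for every $l$, the union of any $l$ entries of the list
spans a space of dimension at least $l$.
We apply it to the list in which
the set $\{s^{-1}a_1+R\mid s\in Tc\}$ occurs $r_\tau$ times
for each $\tau=(j,T,c)\in J_0$.
Let $J_1\subset J_0$, and let $F_1$ be the union of the tiles of its members.
Tiles with the same $j$ are disjoint, and so (T3) gives
\[
\sum_{\tau\in J_1}r_\tau
\leq\sum_{j=1}^\infty2^{-j}\kappa\lvert F_1\rvert=\kappa\lvert F_1\rvert.
\]
By Proposition \ref{primary} (2), the hypothesis of Rado's theorem holds.
We obtain mutually disjoint sets $S_\tau$ for $\tau\in J_0$ such that
$S_\tau$ consists of $r_\tau$ points of the tile of $\tau$, and
the elements $s^{-1}a_1+R$ for $s\in S=\bigcup_\tau S_\tau$
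are linearly independent over $\F_p$.

The class $\prod_{s\in S_\tau}u_s$ vanishes on the closure of $O_\tau$.
By (K1),
\[
\xi\prod_{s\in S}u_s=0\quad\text{in }K^0(\Omega/G).
\]
As $G$ is compact,
$\Omega/G$ is the inverse limit of the spaces $\Omega_{W,n}/G$.
By (K2), the same equation holds in $K^0(\Omega_{W,n}/G)$
for some $W\supset F\cup S$ and $n\geq m$.
Now $\Omega_{W,n}/G$ is the product of $E/L_{W,n}$ and of copies of $S^2$,
where $E$ is the product of the odd-dimensional spheres in $\Omega_{W,n}$.
Since $\xi$ is a square-free monomial in the Bott classes,
$\prod_{s\in S}u_s$ is zero in $K^0(E/L_{W,n})$.

The image of $\{a_1,\dots,a_n\}_W$ in $M/R$ is a finite group.
Let $H\subset L_{W,n}$ be its dual.
Because $R$ is a submodule containing $k_ia_i$,
the subgroup $H$ satisfies condition (1) of Lemma \ref{nonzero}.
By linear independence, it satisfies condition (2)
for the characters $s^{-1}a_1$ with $s\in S$.
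That lemma gives $\prod_{s\in S}u_s\neq0$.
This contradiction proves the claim.
In particular $Y_\theta$ is not empty.

Let $\cU$ be a cover of $Y$ such that
$f_{e,i}(U)$ has diameter less than $1$ for all $i\leq m$ and $U\in\cU$.
We have $f_{e,i}(s\omega)=f_{s,i}(\omega)$.
So Lemma \ref{lower} applies to the restriction of $\cU^F$ to $Y_\theta$,
and $D(\cU^F)\geq2m\lvert F\rvert$ for every $F$.
Hence $\mdim Y\geq2m$ for every $m$.
\end{proof}

\begin{lem}\label{total}
$\mdim X\leq\mdim G$.
\end{lem}
\begin{proof}
We may assume that $\mdim G$ is finite.
Let $\cW$ be a cover of $X$.
By the Lebesgue number lemma,
there is a clopen partition $\mathcal{Q}$ of $\Theta$ such that
the following holds for all large $j$.
A subset of $X$ lies in a member of $\cW$ if
its projection to $\Theta$ lies in a member of $\mathcal{Q}$ and
its projection to $\Omega_{W_j,j}$ has diameter less than $1/j$.

Fix such a $j$ and let $F$ be sufficiently invariant.
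Divide $X$ into finitely many clopen pieces so that, on each piece,
the tiles of $\theta_j$ meeting $F$ have fixed shapes and centres, and
$s\theta$ stays in one member of $\mathcal{Q}$ for each $s\in F$.
Consider one piece $X_0$, and let $T_1c_1,\dots,T_nc_n$ be these tiles.
By Remark \ref{boundary},
$\sum_t\lvert T_t\rvert\leq(1+1/j)\lvert F\rvert$.
Let $F_0$ be the set of $s\in F$ for which
$W_js$ lies in the tile containing $s$.
By (T1), $\lvert F\setminus F_0\rvert\leq2\lvert F\rvert/j$.

The map
\[
(\omega,\theta)\mapsto
\bigl(\psi_{T_t,j}(\pr_{T_t,j}(c_t\omega))\bigr)_{t=1}^n
\]
sends $X_0$ to a polyhedron of dimension at most
$(\mdim G+2/j)(1+1/j)\lvert F\rvert$.
On any of its fibres,
each $\omega_{s,i}$ with $s\in\bigcup_tT_tc_t$ and $i\leq j$
ranges over a set of diameter less than $1/j$.
So the map is compatible with the restriction of $\cW^{F_0}$ to $X_0$.
As the pieces are disjoint and clopen, Lemma \ref{covers} gives
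\[
\frac{D(\cW^F)}{\lvert F\rvert}
\leq\left(\mdim G+\frac2j\right)\left(1+\frac1j\right)+\frac{2D(\cW)}{j}.
\]
Taking the limit in $F$ and then in $j$,
we obtain $\mdim(\cW)\leq\mdim G$.
\end{proof}

Lemmas \ref{fibre}, \ref{base} and \ref{total} together prove the following.

\begin{thm}\label{failure}
Suppose that $G$ is abelian and not thin.
Then there exists a $G$-extension $X$ such that
$\mdim X=\mdim G$ and $\mdim X/G=\infty$.
\end{thm}

\begin{rem}
Periodic points are not responsible for this.
The proof is unchanged
if $\Theta$ is replaced by its product with any zero-dimensional system.
Such a system can be chosen free \cite{DHZ},
and then the action on $X/G$ is free.
We do not claim that $X/G$ can be made minimal.
We also leave open
whether Theorem \ref{failure} holds for all non-abelian groups
that are not thin.
\end{rem}

\subsection{Conclusions}

When $\mdim G=\infty$,
both sides of $(*)$ are infinite by Lemma \ref{fibre}.
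The following corollary settles all the other abelian cases.

\begin{cor}\label{dichotomy}
Let $G$ be a compact metrizable abelian group with $\mdim G<\infty$.
The following are equivalent.
\begin{enumerate}
\item $\mdim X=\mdim X/G+\mdim G$ for every $G$-extension $X$.
\item $\mdim X=\mdim X/G$ for every $G$-extension $X$.
\item $\mdim X/G$ is finite
for every $G$-extension $X$ of finite mean dimension.
\item Every closed $\Gamma$-invariant totally disconnected subgroup of $G$
has zero entropy.
\end{enumerate}
In particular, (1) fails whenever $0<\mdim G<\infty$.
\end{cor}
\begin{proof}
By Theorem \ref{criterion}, (4) says that $G$ is thin.
Hence (4) implies (1), (2) and $\mdim G=0$ by Theorem \ref{invariance}.
Each of (1) and (2) implies (3),
and (3) implies (4) by Theorem \ref{failure}.
\end{proof}

\begin{cor}
Let $\Gamma=\Z^d$, let $f\in\Z\Gamma$ and
let $G$ be the dual of $\Z\Gamma/f\Z\Gamma$.
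Then $(*)$ holds for all $G$-extensions if and only if
no prime divides all the coefficients of $f$.
\end{cor}
\begin{proof}
We have $\mdim G\leq1$.
If $p$ divides $f$, then $G$ contains the full shift $(\Z/p\Z)^\Gamma$,
which has positive entropy.
Suppose that no prime divides $f$.
Since $\F_p\Gamma$ is a domain,
additivity gives $\ell(\F_p\Gamma/f\F_p\Gamma)=0$ for every $p$.
Each module $\Z\Gamma a/p\Z\Gamma a$ with $a\in M$ is
a quotient of $\F_p\Gamma/f\F_p\Gamma$,
and so $G$ is thin by Lemma \ref{modp}.
\end{proof}

Theorem \ref{invariance} has consequences
even when $\Gamma$ acts trivially on $G$.
Recall that a factor map is distal
if no two distinct points of a fibre are proximal.

\begin{cor}\label{distal}
If $X\to Y$ is a distal factor map between minimal systems,
then $\mdim X=\mdim Y$.
\end{cor}
\begin{proof}
We use the relative Furstenberg structure theorem
(see \cite[Chapter V]{dV}).
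It provides a tower of systems $(X_\alpha)_{\alpha\leq\eta}$,
with $X_0=Y$ and $X_\eta=X$,
in which $X_\alpha$ is the inverse limit of its predecessors
at limit ordinals and
each $X_{\alpha+1}\to X_\alpha$ is isometric.
The latter implies that there are
a compact metrizable group $G$ with trivial $\Gamma$-action,
a closed subgroup $H\subset G$ and a $G$-extension $Z$ such that
$X_\alpha=Z/G$ and $X_{\alpha+1}=Z/H$.

We show by induction that $X_\alpha\to Y$ satisfies
conclusions (1) and (2) of Theorem \ref{invariance}.
At a successor step, they hold for $Z\to Z/G$ and for $Z\to Z/H$,
and hence for $Z/H\to Z/G$.
Let $\alpha$ be a limit ordinal.
Given a cover of $X_\alpha$,
the map $X_\alpha\to X_\gamma$ is compatible with it
for all large $\gamma<\alpha$.
By Lemma \ref{covers} (3), $\mdim X_\alpha\leq\mdim Y$.
Let $\cU$ be a cover of $Y$,
and write $\cU_\gamma$ for its pull-back to $X_\gamma$.
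Given $b>\mdim(\cU_\alpha)$,
choose a tiling whose shapes satisfy $D(\cU_\alpha^T)\leq b\lvert T\rvert$.
By Lemma \ref{covers} (3),
these finitely many inequalities also hold for some $\cU_\gamma$
with $\gamma<\alpha$.
By subadditivity and Remark \ref{boundary},
$\mdim(\cU)=\mdim(\cU_\gamma)\leq b$.
Hence $\mdim(\cU_\alpha)=\mdim(\cU)$, and the induction is complete.
\end{proof}

Finally, let $\mathcal{Z}$ denote the Jiang--Su algebra.
In the next statement nothing is assumed
about the covering dimension of $X/G$.

\begin{cor}\label{Zstable}
Let $\Gamma=\Z^d$ and suppose that $G$ is thin.
If the locally compact group $G\rtimes\Z^d$ acts freely and minimally
on a finite-dimensional compact metrizable space $X$,
then $C(X)\rtimes(G\rtimes\Z^d)$ is $\mathcal{Z}$-stable.
\end{cor}
\begin{proof}
The space $X$ is a $G$-extension, and
$\Z^d$ acts freely and minimally on $Y=X/G$.
Since $X$ is finite-dimensional,
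Theorem \ref{invariance} gives $\mdim Y=\mdim X=0$.
Z. Niu \cite{N} proved that
a free minimal $\Z^d$-action of mean dimension zero has
a $\mathcal{Z}$-stable crossed product.
The algebra in question is Morita equivalent to $C(Y)\rtimes\Z^d$,
because the two transformation groupoids are equivalent \cite{MRW}.
For separable $C^*$-algebras,
$\mathcal{Z}$-stability is invariant under Morita equivalence \cite{TW}.
\end{proof}

\end{document}
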